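\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\cc}{\mathbb C}
\newcommand{\rr}{\mathbb R}
\newcommand{\zz}{\mathbb Z}
\newcommand{\bG}{\mathbf G}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bL}{\mathbf L}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Int}{Int}

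\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{corol}[teo]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title[Complex structures on reductive Lie groups]{Complex structures on reductive Lie groups and their homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32M10, 53C30; Secondary 17B20, 22E46}

\begin{document}

\begin{abstract}
We describe all left invariant complex structures on a real reductive Lie group, regular or not. The Koszul form of such a structure $J$ is dual to an elliptic element $\xi$, and under the one-parameter group generated by $J\xi$ the structure converges to a \emph{standard} one. A standard structure is given by a parabolic subalgebra, a complex Lie algebra structure on its real Levi factor and a nilpotent antilinear endomorphism of that factor. The structures with a given limit form an affine cone with explicit equations.

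As a consequence, left invariant complex structures on reductive groups are classified up to deformation by finitely many discrete data.

The convergence theorem holds on every homogeneous space $G/K$ of a reductive group with non-degenerate isotropy algebra, and it extends H.-C. Wang's fibration theorem to non-compact groups.

Finally, a single cone over $\fsl(n+1,\cc)$ contains all $n$-dimensional complete left symmetric algebras. Hence a classification up to isomorphism would include that of complete affine structures on complex Lie algebras.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected real Lie group with Lie algebra $\fg$. A left invariant complex structure $J$ on $G$ is determined by its $i$-eigenspace $\fq$, which can be any complex subalgebra of $\fg^{\cc}$ such that
\[ \fg^{\cc}=\fq\oplus\bar\fq . \]
When $\fg$ is reductive of even dimension such subalgebras exist, by Samelson \cite{sam} in the compact case and Morimoto \cite{mor} in general. The problem is to find all of them.

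Two cases are well understood:
\begin{itemize}
\item $J$ is \emph{regular}, that is, it commutes with $\ad(\fh)$ for some Cartan subalgebra $\fh$ of $\fg$. These structures were classified by D. Snow \cite{snow}.
\item $\fg$ is of inner type, for instance compact. Then every complex structure is regular (Wang \cite{wang}, Pittie \cite{pit}, Malyshev \cite{mal1}, Snow \cite{snow}).
\end{itemize}

Non-regular structures do occur on other reductive algebras. The case of $\fsl(3,\rr)$ was settled by Sasaki \cite{sas}, and that of $\fsl(2,\cc)$ recently by Kwong and Mainenti \cite{km}. Malyshev \cite{mal2} studied the complex homogeneous spaces of $SO(2k+1,2l+1)$, and further non-regular examples appear in \cite{fgm}. To our knowledge no description of all complex structures was available for $\fsl(n,\rr)$, or for the complex simple algebras regarded as real ones, beyond the lowest ranks. The question also lies behind the work of Barberis and Dotti \cite{bd} on motion groups. They build complex structures on semidirect products out of a complex structure on the linear part, and their first examples come from a regular structure on $\fsl(2,\cc)$.

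In this article we remove the regularity assumption, for every real reductive $\fg$. Our tool is the \emph{Koszul element} $\xi\in\fg$ of $J$, the dual of the linear form $x\mapsto\tr(J\ad x)$ of \cite{kos}. Hano and Kobayashi \cite{hk} showed that its centralizer is $J$-stable. For non-compact groups, however, the resulting fibration over the adjoint orbit of $\xi$ need not be holomorphic, and it is not clear a priori that $\xi$ is even semisimple.

In Section 3 we prove that $\xi$ is always elliptic and that the limit
\[ J_0=\lim_{t\to+\infty} e^{t\ad (J\xi)}\circ J\circ e^{-t\ad (J\xi)} \]
always exists. It is a \emph{standard} structure: one induced, through a parabolic subalgebra, from a structure with unimodular $\fq$ on the centralizer of $\xi$. The structures with a given limit are parametrized by a complex affine cone. This is our main result, Theorem \ref{main}. We prove it for all homogeneous spaces $G/K$ with non-degenerate isotropy algebra, in particular for compact $K$. It tells which of these spaces admit an invariant complex structure (Corollary \ref{exist}), a question answered by Wang \cite{wang} for compact $G$.

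In Section 4 we return to Lie groups. We list the standard structures (Theorem \ref{list}) and deduce the classification of all left invariant complex structures up to deformation (Theorem \ref{components}). Some of them, already on $\fsl(9,\rr)$ and $\fsl(4,\cc)$, cannot be deformed to regular ones. We do not list the isomorphism classes inside each cone, and Theorem \ref{wild} explains why. The affine structures, which in \cite{bd} give complex structures on tangent algebras, also give complex structures on $\fsl(n+1,\cc)$. The complete ones all lie in a single cone and are pairwise non-conjugate.

\section{Preliminaries}

Throughout, $G$ is a connected Lie group with reductive Lie algebra $\fg$. We fix an invariant non-degenerate symmetric form $B$ on $\fg$ which is the Killing form on $[\fg,\fg]$, and extend it bilinearly to $\fg^{\cc}$. We denote by $K$ a closed subgroup such that $B$ is non-degenerate on $\fk$, and we set $\fm=\fk^{\perp}$. Every discrete $K$ qualifies. So does every compact $K$, if $B$ is taken negative definite on the center.

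An invariant complex structure on $G/K$ is the same as an $\Ad(K)$-stable complex subalgebra $\fq\subset\fg^{\cc}$ with
\begin{equation}\label{split}
\fq+\bar\fq=\fg^{\cc},\qquad \fq\cap\bar\fq=\fk^{\cc}.
\end{equation}
We identify it with the endomorphism $J$ of $\fg$ which is $0$ on $\fk$, $i$ on $\fq\cap\fm^{\cc}$ and $-i$ on $\bar\fq\cap\fm^{\cc}$. Its Koszul element $\xi$ is defined by
\[ B(\xi,x)=\tr(J\ad x),\qquad x\in\fg . \]
It lies in $[\fg,\fg]$ and is fixed by $\Ad(K)$. We shall always write
\[ h=-i\xi,\qquad \chi=B(h,\cdot\,). \]

The three lemmas below only use that $B$ is invariant and non-degenerate on $\fg$ and on $\fk$. The first goes back to \cite{kos} and \cite{hk}.

\begin{lem}\label{trace}
We have $\chi(x)=2\tr(\ad x|_{\fq})$ for $x\in\fq$, and $\chi(y)=-2\tr(\ad y|_{\bar\fq})$ for $y\in\bar\fq$. If $x\in\fq$, $y\in\bar\fq$ and $x+y$ commutes with $\xi$, then $x$ and $y$ commute with $\xi$.
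\end{lem}

\begin{proof}
Let $P_0,P_+,P_-$ be the projections onto the eigenspaces of $J$ for $0,i,-i$. Then $\tr(P_0\ad x)=0$, since $P_0$ is symmetric and $\ad x$ is skew. Also $\tr\ad x=0$. Hence
\[ \chi(x)=\tr\big((P_+-P_-)\ad x\big)=2\tr\big((P_0+P_+)\ad x\big)=-2\tr\big((P_0+P_-)\ad x\big), \]
which gives both formulas. In particular $\fq$ and $\bar\fq$ are isotropic for the form $\omega(u,v)=\chi([u,v])$, whose kernel is the centralizer of $\xi$. If $x+y\in\ker\omega$, then $\omega(x,\fq)=0$ and $\omega(x,\bar\fq)=-\omega(y,\bar\fq)=0$. Thus $x$, and therefore $y$, lies in $\ker\omega$.
\end{proof}

Let $\bG=\Int(\fg^{\cc})$, a connected semisimple complex algebraic group. Let $\bQ$ and $\bar\bQ$ be its connected Lie subgroups with Lie algebras $\ad\fq$ and $\ad\bar\fq$.

\begin{lem}\label{function}
There is a regular function $f$ on $\bG$ such that $f(1)=1$ and
\begin{equation}\label{semi}
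f(e^{\ad y}\,g\,e^{\ad x})=e^{\chi(y)+\chi(x)}f(g),\qquad x\in\fq,\ y\in\bar\fq,\ g\in\bG .
\end{equation}
Its differential at $1$ is $\chi$. If $f(g)\neq0$, then $g\fq+\bar\fq=\fg^{\cc}$.
\end{lem}

\begin{proof}
By \eqref{split}, $\fm^{\cc}=\fq^{\perp}\oplus\bar\fq^{\perp}$. Choose bases $u_1,\dots,u_d$ of $\fq^\perp$ and $w_1,\dots,w_d$ of $\bar\fq^\perp$. The Gram determinant of $gu_1,\dots,gu_d,w_1,\dots,w_d$ with respect to $B$ is non-zero at $g=1$. Let $f(g)$ be this determinant divided by its value at $1$.

Since $\fq^\perp\cong(\fg^{\cc}/\fq)^*$, the trace of $\ad x$ on $\fq^\perp$ equals its trace on $\fq$, for $x\in\fq$. The same holds for $\bar\fq$. Now \eqref{semi} follows from Lemma \ref{trace} and the invariance of $B$, and it gives the differential at $1$. If $f(g)\ne0$, then $g\fq^\perp\cap\bar\fq^\perp=0$, which is the last assertion.
\end{proof}

The products $e^{\ad y}e^{\ad x}$ fill a neighbourhood of $1$ in $\bG$. So a regular function satisfying \eqref{semi}, or the same rule with $k\chi$ in place of $\chi$, is determined by its value at $1$.

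\begin{lem}\label{unimod}
The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\xi=0$;
\item[(ii)] $\fq$ is unimodular;
\item[(iii)] $\bG=\bar\bQ\,\bQ$.
\end{enumerate}
They imply that $g\fq+\bar\fq=\fg^{\cc}$ for all $g\in\bG$.
\end{lem}

\begin{proof}
Lemma \ref{trace} shows that (i) and (ii) are equivalent. If $\xi=0$ then $f\equiv1$, so $g\fq+\bar\fq=\fg^{\cc}$ for all $g$. All double cosets $\bar\bQ g\bQ$ are then open, and there is only one. Conversely, (iii) implies that $f$ has no zeros. A regular function without zeros on a connected semisimple group is constant, so $\chi=0$.
\end{proof}

We call such a complex structure \emph{unimodular}. For $K=\{1\}$ this means that $G$ has a left invariant holomorphic volume form.

An element $\zeta\in\fg$ is \emph{elliptic} if $\ad\zeta$ is semisimple with imaginary eigenvalues. We attach to it its centralizer $\fl\subset\fg$, its stabilizer $L\subset G$ and the sum $\fn$ of the eigenspaces of $-i\ad\zeta$ with positive eigenvalue. Then $\fl$ is reductive, $B$ is non-degenerate on $\fl$, and
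\[ \fg^{\cc}=\bar\fn\oplus\fl^{\cc}\oplus\fn . \]
The parabolic subalgebra $\fp=\fl^{\cc}\oplus\fn$ makes $G/L$ a \emph{flag domain}, that is, an open $G$-orbit in a complex flag manifold.

Suppose that $K\subset L$. Let $\fa\subset\fl^{\cc}$ be an $\Ad(K)$-stable subalgebra satisfying \eqref{split} with $\fl$ in place of $\fg$. Then $\fq=\fa\oplus\fn$ is an invariant complex structure on $G/K$, and $G/K\to G/L$ is holomorphic. We say that $\fq$ is \emph{induced} from $\fa$, and that it is \emph{standard} if $\fa$ is unimodular.

An induced structure commutes with $\ad\zeta$, so its Koszul element lies in $\fl$. Computing the trace on $\fl^{\cc}$, $\fn$ and $\bar\fn$ separately, we get
\begin{equation}\label{induced}
\chi(x)=\chi_{\fa}(x)+2\tr(\ad x|_{\fn}),\qquad x\in\fl^{\cc},
\end{equation}
where $\chi_\fa$ is the form defined by $\fa$ on $\fl^{\cc}$. For a standard structure, $h$ is therefore dual to twice the sum of the roots of $\fn$. This sum is orthogonal to the roots of $\fl^{\cc}$ and has positive product with each root of $\fn$. Hence \emph{the subalgebras $\fl$ and $\fn$ of a standard structure are those attached to its own Koszul element}.

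Finally, an \emph{affine} or \emph{left symmetric} structure on a Lie algebra is a bilinear product with $vw-wv=[v,w]$ such that the left multiplications $L_v$ form a representation. We call it \emph{complete} if all right multiplications $R_v$ have trace zero. This is equivalent to completeness of the corresponding flat connection \cite{seg}.

\section{Complex structures on reductive homogeneous spaces}

We begin with the smallest example in which the limit process can be seen.

\subsection{A non-regular structure on $\fsl(2,\cc)$}\label{example}
Let a complex Lie algebra $\fg$ be the direct sum, as a vector space, of two complex subalgebras $\fg_+$ and $\fg_-$. Then
\begin{equation}\label{pm}
J=i\ \text{ on }\fg_+,\qquad J=-i\ \text{ on }\fg_-
\end{equation}
is a complex structure on the underlying real algebra. Indeed, $\fg^{\cc}$ is the sum of two commuting ideals, and $\fq$ is the sum of a copy of $\fg_+$ in the first and a conjugate copy of $\fg_-$ in the second.

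Take $\fg=\fsl(2,\cc)$ with its usual basis $H,X_+,X_-$. For $c\in\cc$ let $J^c$ be given by
\[ \fg_+=\cc H\oplus\cc X_+,\qquad \fg_-=\cc\,(X_-+cX_+). \]
The structure $J^0$ is the regular one which is deformed in \cite{bd} to the Euclidean algebra $\fe(3)$ and the Poincar\'e algebra $\fe(2,1)$. For $c\neq0$ no Cartan subalgebra normalizes both $\fg_+$ and $\fg_-$, so $J^c$ is not regular.

For every $c$ one finds $\xi=iH/2$ and $J^c\xi=-H/2$. If $c\ne0$, then $\fq+\fl^{\cc}$ is not a subalgebra, so the projection onto the orbit of $\xi$ is not holomorphic. But conjugation by $e^{t\ad(J^c\xi)}$ replaces $c$ by $e^{-2t}c$, and $J^c$ converges to $J^0$.

\subsection{The Koszul element}
The next proposition is the heart of the paper. The last step of its proof resembles the proof of the local structure theorem of Brion, Luna and Vust \cite{blv}.

\begin{prop}\label{key}
The Koszul element $\xi$ of any invariant complex structure on $G/K$ is elliptic. If $\fl$, $\fn$, $\fp$ are attached to $\xi$, then
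\begin{equation}\label{transv}
\fq\cap\bar\fp=\fq\cap\fl^{\cc},\qquad \fq+\bar\fp=\fg^{\cc}.
\end{equation}
\end{prop}

\begin{proof}
For a dominant weight $\nu$ of $\bG$, let $M_\nu$ be the space of matrix coefficients of the irreducible module $V_\nu$. The ring of regular functions on $\bG$ is $\bigoplus_\nu M_\nu$, and each summand is stable under left and right translations. We let $\fg^{\cc}$ act on $V_\nu$ through $\ad$.

\smallskip
\emph{Step 1. There is a dominant weight $\mu$ with $f^k\in M_{k\mu}$ for all $k\geq1$.}

Every component of $f^k$ obeys the same transformation rule as $f^k$, so it is a multiple of $f^k$. Hence $f^k$ lies in a single summand $M_{\mu_k}$. Put $\mu=\mu_1$, let $\pi$ be the representation on $V=V_\mu$, and write
\[ f(g)=\tr(T\pi(g)),\qquad 0\ne T\in\operatorname{End}(V). \]
Since $V_{\mu_k}$ occurs in $V^{\otimes k}$, we have $\mu_k\le k\mu$. By irreducibility there are $a,b\in\bG$ such that $\pi(b)T\pi(a)$ has a non-zero diagonal entry at the highest weight. Then the function $t\mapsto f(atb)$ on the maximal torus has highest term a non-zero multiple of $t^{\mu}$. Its $k$-th power contains $t^{k\mu}$. So $k\mu$ is a weight of $V_{\mu_k}$, and $\mu_k=k\mu$.

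\smallskip
\emph{Step 2. The semisimple part of $h$ is conjugate to the $B$-dual of $\mu$.}

Let $p$ be a homogeneous invariant polynomial of degree $m$ on the dual of the Lie algebra of $\bG$. Let $D_p$ be its symmetrization, a central element of the enveloping algebra. It acts on $M_\nu$ by a scalar which is a polynomial in $\nu$ of the form $p(\nu)$ plus terms of lower degree (Harish-Chandra; see \cite[Ch.~V]{kn}). By Step 1,
\[ (D_pf^k)(1)=k^mp(\mu)+O(k^{m-1}). \]
On the other hand, in exponential coordinates $D_p$ acts at the origin as the constant coefficient operator $p(\partial)$. Since $f^k=e^{k\log f}$ and $\log f$ has differential $\chi$ at $1$,
\[ (D_pf^k)(1)=k^mp(\chi)+O(k^{m-1}). \]
Thus $p(\chi)=p(\mu)$ for all invariants $p$. Two elements on which all invariants agree have conjugate semisimple parts \cite{kost}, and the claim follows.

Write $h=h_s+h_n$ for the Jordan decomposition. We may now choose the maximal torus and the positive roots so that $h_s$ is the $B$-dual of $\mu$. Put
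\[ c=\chi(h)=B(h_s,h_s)=(\mu,\mu). \]
Every weight $\nu\neq\mu$ of $V$ has $(\nu,\mu)<c$. So the $c$-eigenspace of $\pi(h_s)$ is the highest weight line $\cc v_0$. The nilpotent operator $\pi(h_n)$ preserves this line and therefore kills it.

Let $\lambda\in V^*$ take the value $1$ on $v_0$ and vanish on the other weight spaces. Let $\fp^-$ be the sum of the eigenspaces of $\ad h_s$ with eigenvalue $\le0$. Then
\begin{equation}\label{low}
\lambda\circ\pi(y)=B(h_s,y)\,\lambda,\qquad y\in\fp^- .
\end{equation}

\smallskip
\emph{Step 3. The vector $v=Tv_0$ satisfies}
\begin{equation}\label{vector}
\begin{gathered}
\pi(x)v=\chi(x)v\quad (x\in\fq),\\
\lambda(v)=1,\qquad \lambda(\pi(x)v)=\chi(x)\quad (x\in\fg^{\cc}).
\end{gathered}
\end{equation}

For $x\in\fq$, equation \eqref{semi} gives $\tr(\pi(x)T\pi(g))=\chi(x)\tr(T\pi(g))$ for all $g$. The operators $\pi(g)$ span $\operatorname{End}(V)$, so $\pi(x)T=\chi(x)T$. This proves the first identity.

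Write $h=h'+h''$ with $h'\in\bar\fq$ and $h''\in\fq$. By Lemma \ref{trace} both summands commute with $h$, hence with each other. From \eqref{semi} we get
\[ f(e^{t\ad h}g)=e^{tc}f(e^{t\ad h''}g\,e^{-t\ad h''}). \]
Evaluate and differentiate at $g=1$. As $e^{t\ad h''}$ fixes $\chi$, we obtain
\[ \tr(Te^{t\pi(h)})=e^{tc},\qquad \tr(Te^{t\pi(h)}\pi(x))=e^{tc}\chi(x),\qquad x\in\fg^{\cc}. \]
The operator $e^{t\pi(h)}$ is $e^{tc}\,v_0\otimes\lambda$ plus terms $e^{tc'}P(t)$, with $c'<c$ and $P$ polynomial. Comparing the coefficients of $e^{tc}$ gives the other two identities.

\smallskip
\emph{Step 4. Conclusion.}

By \eqref{low} and \eqref{vector}, $B(h,y)=B(h_s,y)$ for all $y\in\fp^-$. So $h_n$ is orthogonal to the centralizer of $h_s$. It also belongs to this centralizer, on which $B$ is non-degenerate. Hence $h_n=0$. Thus $\ad h$ is semisimple with real eigenvalues, $\xi=ih$ is elliptic, and $\fp^-=\bar\fp$.

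Let $y\in\fq\cap\bar\fp$. For every $x\in\fg^{\cc}$, equations \eqref{low} and \eqref{vector} give
\[ \chi([x,y])=\lambda(\pi(x)\pi(y)v)-\lambda(\pi(y)\pi(x)v)=\chi(y)\chi(x)-\chi(y)\chi(x)=0. \]
Therefore $[h,y]=0$, which is the first equality in \eqref{transv}.

Put $\fa=\fq\cap\fl^{\cc}$. By Lemma \ref{trace}, $\fa+\bar\fa=\fl^{\cc}$, and $\fa\cap\bar\fa=\fk^{\cc}$ because $\fk\subset\fl$. Hence
\[ \dim\fq-\dim\fa=\tfrac12(\dim\fg-\dim\fl)=\dim\fn . \]
So the injective map $\fq/\fa\to\fg^{\cc}/\bar\fp$ is onto.
\end{proof}

\subsection{Main results}
Let $J_0$ be a standard structure, with subalgebra $\fa\oplus\fn$ and form $\chi_0=B(h_0,\cdot\,)$. For a linear map $\psi:\fn\to\bar\fp/\fa$, put
\[ \fq_\psi=\{\,x+y\;:\;x\in\fn,\ y\in\bar\fp,\ y+\fa=\psi(x)\,\}. \]
These are exactly the subspaces which meet $\bar\fp$ in $\fa$ and span $\fg^{\cc}$ together with $\bar\fp$. Let $F(J_0)$ be the set of $\Ad(K)$-equivariant maps $\psi$ such that
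\begin{equation}\label{cone}
[\fq_\psi,\fq_\psi]\subset\fq_\psi,\qquad 2\tr(\ad x|_{\fq_\psi})=\chi_0(x)\quad\text{for }x\in\fq_\psi .
\end{equation}
These are polynomial equations in $\psi$, and they do not involve $\bar\psi$. The element $h_0$ acts on $\Hom(\fn,\bar\fp/\fa)$ with strictly negative rational eigenvalues, and $e^{s\ad h_0}$ preserves \eqref{cone} for all $s\in\cc$. So $F(J_0)$ is a weighted affine cone with vertex $\psi=0$.

\begin{teo}\label{main}
Let $G$ be a connected reductive Lie group and $K$ a closed subgroup with $B$ non-degenerate on $\fk$.
\begin{enumerate}
\item[(i)] Let $J$ be any invariant complex structure on $G/K$, let $\xi$ be its Koszul element and put $\eta=J\xi$. The structures
\[ J(t)=e^{t\ad\eta}\circ J\circ e^{-t\ad\eta} \]
are $G$-equivariantly biholomorphic to $J$. As $t\to+\infty$ they converge to a standard structure $J_0$ with Koszul element $\xi$. The subalgebra of $J_0$ is $(\fq\cap\fl^{\cc})\oplus\fn$, where $\fl$ and $\fn$ are attached to $\xi$.
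\item[(ii)] For every standard structure $J_0$, the map $\psi\mapsto\fq_\psi$ is a bijection from $F(J_0)$ onto the set of invariant complex structures with limit $J_0$.
\item[(iii)] The standard structures form a strong deformation retract of the space of all invariant complex structures on $G/K$.
\end{enumerate}
\end{teo}

\begin{proof}
(i) The element $\eta$ is fixed by $\Ad(K)$, so $\exp t\eta$ centralizes $K$. Right translation by it gives the required biholomorphism.

By Lemma \ref{trace}, $[\eta,h]=0$. Moreover $h-\eta=-i(\xi-iJ\xi)$ lies in $\fq$. Since $\fq$ is a subalgebra, it follows that
\begin{equation}\label{flow}
e^{t\ad\eta}\fq=e^{t\ad h}\fq .
\end{equation}
Put $\fa=\fq\cap\fl^{\cc}$. By Proposition \ref{key}, $\fq=\fq_\psi$ for a unique $\psi:\fn\to\bar\fp/\fa$. The operator $e^{t\ad h}$ contracts $\psi$ to $0$, so the subspaces \eqref{flow} converge to $\fa\oplus\fn$. This is the structure $J_0$ induced from $\fa$.

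The Koszul element of $J(t)$ is $e^{t\ad\eta}\xi=\xi$, so by continuity $J_0$ has Koszul element $\xi$ as well. Apply \eqref{induced} to $J_0$. Both $\chi$ and the trace on $\fn$ vanish on $[\fl,\fl]$, hence so does $\chi_\fa$. By its definition $\chi_\fa$ also vanishes on the center of $\fl$. Thus $\chi_\fa=0$, and $J_0$ is standard.

(ii) A structure with limit $J_0$ has the same Koszul element as $J_0$, hence the same $\fl$, $\fn$ and $\fa$. By Proposition \ref{key} and Lemma \ref{trace} it equals $\fq_\psi$ for a unique $\psi\in F(J_0)$.

Conversely, let $\psi\in F(J_0)$. Let $\xi_0$ be the Koszul element of $J_0$ and $\eta_0=J_0\xi_0$. Then $h_0-\eta_0\in\fa\subset\fq_\psi$, so
\[ e^{t\ad\eta_0}\fq_\psi=e^{t\ad h_0}\fq_\psi\longrightarrow\fa\oplus\fn . \]
For large $t$ this subspace and its conjugate span $\fg^{\cc}$. Since $e^{t\ad\eta_0}$ is real, $\fq_\psi+\bar\fq_\psi=\fg^{\cc}$. The intersection $\fq_\psi\cap\bar\fq_\psi$ contains $\fk^{\cc}$ and has the same dimension. So $\fq_\psi$ is an invariant complex structure.

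By \eqref{cone} and Lemma \ref{trace}, its form $\chi$ agrees with $\chi_0$ on $\fq_\psi$. Both forms are imaginary on $\fg$, so they agree on $\bar\fq_\psi$ too. The Koszul element of $\fq_\psi$ is therefore $\xi_0$, and by (i) its limit is $J_0$.

(iii) By (i) and \eqref{induced}, $h$ is determined by the parabolic subalgebra $\fp$. So there are only finitely many possibilities for the spectrum of $\ad h$. As $h$ depends continuously on $J$, the spectrum is locally constant. Therefore $\fl$, $\fn$, $\fa$ and $\psi$ depend continuously on $J$.

Passing from $J$ to $J(t)$ multiplies the homogeneous components of $\psi$ by positive powers of $\tau=e^{-t}$. This gives a homotopy which is continuous for $0\le\tau\le1$ and fixes the standard structures.
\end{proof}

Together with Lemma \ref{unimod}, the theorem gives an existence criterion.

\begin{corol}\label{exist}
The space $G/K$ admits an invariant complex structure if and only if there are
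\begin{enumerate}
\item[(a)] an elliptic element of $\fg$, possibly zero, whose stabilizer $L$ contains $K$;
\item[(b)] an $\Ad(K)$-stable subalgebra $\fa\subset\fl^{\cc}$ with $\fa+\bar\fa=\fl^{\cc}$ and $\fa\cap\bar\fa=\fk^{\cc}$, such that $\Int(\fl^{\cc})$ is the product of the connected subgroups defined by $\bar\fa$ and $\fa$.
\end{enumerate}
In that case $G/K$ has an invariant complex structure for which it fibers holomorphically over the flag domain $G/L$.
\end{corol}

\begin{rem}
Condition (b) asks for a global factorization of a semisimple group, and these were classified by Onishchik \cite{on}. He shows that a factorization by algebraic subgroups passes to their reductive parts. For a simple group, the only factorization by two isomorphic proper connected reductive subgroups is of type $D_4=B_3\cdot B_3$.

Suppose that $\fg^{\cc}$ is simple and not of type $D_4$, and that $K\ne G$. Applying this to the Zariski closures of $\bQ$ and $\bar\bQ$, we see that $\xi\neq0$. So $G/K$ has no invariant complex structure unless $K$ fixes a non-zero elliptic element.
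\end{rem}

\begin{rem}\label{rigid}
Since $\fq_\psi$ is a subalgebra containing $\fa$, the map $\psi$ is $\fa$-equivariant. In particular it is annihilated by $h-\eta$. If $\ad\eta$ has only imaginary eigenvalues, then the eigenvalues of $h-\eta$ on $\Hom(\fn,\bar\fp/\fa)$ have negative real part, and $\psi=0$. So for compact $G$ every structure is standard, and we recover the holomorphic fibration of Wang \cite{wang}.
\end{rem}

\begin{rem}
For $s=t+iu$, equation \eqref{flow} gives $e^{s\ad h}\fq=e^{\ad(t\eta+u\xi)}\fq$. For a suitable integer $N>0$, the corresponding map $\psi$ is a polynomial in $e^{-s/N}$ without constant term. Let $\Gamma\subset G$ be a discrete subgroup acting freely and properly on $G/K$. We obtain a complex analytic family of structures on $\Gamma\backslash G/K$, parametrized by $\cc$, with central fiber $J_0$ and all other fibers biholomorphic to $J$.
\end{rem}

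\section{Left invariant complex structures on reductive groups}

From now on $K=\{1\}$. A complex structure $I$ on a real Lie algebra $\fl$ is \emph{bi-invariant} if it makes $\fl$ a complex Lie algebra. Its eigenspaces $\fl^{1,0}$ and $\fl^{0,1}$ are then commuting ideals of $\fl^{\cc}$.

\subsection{The standard structures}
Unimodular structures need not be bi-invariant, as the exceptional structures of \cite{snow} show. We determine all of them by a topological argument of the kind used for factorizations in \cite{on}.

\begin{teo}\label{list}
The standard complex structures on a real reductive Lie algebra $\fg$ correspond bijectively to the triples $(\fn,I,\varphi)$, where
\begin{enumerate}
\item[(i)] $\fn$ is attached to an elliptic element of $\fg$, with centralizer $\fl$;
\item[(ii)] $I$ is a bi-invariant complex structure on $\fl$;
\item[(iii)] $\varphi:\fl\to[\fl,\fl]$ is a Lie algebra homomorphism which is nilpotent as a linear map and satisfies $\varphi I=-I\varphi$.
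\end{enumerate}
The subalgebra defined by $(\fn,I,\varphi)$ is
\[ \fq=\{\,x+\varphi(x)\;:\;x\in\fl^{1,0}\,\}\oplus\fn . \]
\end{teo}

\begin{proof}
A standard structure determines $\fn$, $\fl$ and $\fa$. So we must show that the unimodular structures on $\fl$ are the subalgebras $\fa=(1+\varphi)\fl^{1,0}$, with $I$ and $\varphi$ unique. Write $\fl=\fs\oplus\fz$, where $\fs=[\fl,\fl]$ and $\fz$ is the center.

Let $I$ and $\varphi$ be given. The map $1+\varphi$ is real and invertible, so $\fl^{\cc}=\fa\oplus\bar\fa$. Its restriction to $\fl^{1,0}$ is a homomorphism, because $\varphi(\fl^{1,0})\subset\fl^{0,1}$. Hence $\fa\cong\fl^{1,0}$ is a unimodular subalgebra, and the corresponding endomorphism is $J=(1+\varphi)I(1+\varphi)^{-1}$.

Order the simple ideals of $\fl$ by the least power of $\varphi$ that kills them, and put $\fz$ last. Then $\varphi$ is strictly block triangular. So $I$ is the block diagonal part of $J$ for the decomposition of $\fl$ into its simple ideals and its center. Thus $J$ determines $I$, and then $\varphi$, and both depend continuously on $J$.

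Conversely, let $\fa$ be a unimodular structure on $\fl$, and suppose $\fs\neq0$. We claim that $\fa$ contains a simple ideal of $\fl^{\cc}$.

Let $\bL$, $A$, $\bar A$ be the simply connected groups with Lie algebras $\fl^{\cc}$, $\fa$, $\bar\fa$. The group $\bar A\times A$ acts on $\bL$ by left and right translations. By Lemma \ref{unimod} all orbits are open, so the action is transitive, with discrete stabilizers. The product map $\bar A\times A\to\bL$ is therefore a covering, and hence a diffeomorphism.

A simply connected complex Lie group has the homotopy type of a compact real form of its Levi factor. Choose a Levi factor of $\fa$. Call its simple ideals and their conjugates the \emph{rows}, and call the simple ideals of $\fs^{\cc}$ the \emph{columns}. Comparing the top degrees of the cohomology of $\bar A\times A$ and $\bL$, we see that the rows and the columns have the same total dimension.

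The third homotopy group of a complex simple group is $\zz$, with a generator preserved by isomorphisms. So the isomorphism $\pi_3(\bar A\times A)\to\pi_3(\bL)$ is given by an invertible square matrix $D$ indexed by rows and columns. An entry is $0$ if the row projects trivially to the column, and $1$ if it projects isomorphically.

Since $\det D\ne0$, there is a bijection from rows to columns along non-zero entries. Each row embeds in its column, and the total dimensions agree, so this bijection preserves dimensions. Let $m$ be the number of rows, and thus of columns, of the largest dimension. These rows project trivially to all smaller columns. They therefore give an invertible $m\times m$ block with entries $0$ and $1$.

Two commuting subalgebras cannot both project onto a simple algebra. So each column of the block has at most one $1$ in the rows from $\fa$, and at most one in the rows from $\bar\fa$. Suppose every row of the block had at least two entries $1$. Then every column would have exactly one of each kind. The rows from $\fa$ and those from $\bar\fa$ would have the same sum, contradicting invertibility.

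Hence some row projects non-trivially to a single column, and so coincides with that column. Conjugating if necessary, we find a simple ideal $\fj$ of $\fl^{\cc}$ inside $\fa$. This proves the claim.

Since $\fa\cap\bar\fa=0$, we have $\bar\fj\neq\fj$. Thus $\fs_1=(\fj\oplus\bar\fj)\cap\fl$ is a simple ideal on which $J$ is bi-invariant. As $\fj$ is a direct factor of $\fa$, the quotient $\fa/\fj$ is a unimodular structure on $\fl/\fs_1$. By induction,
\[ \fl=\fs_1\oplus\dots\oplus\fs_r\oplus\fs_{r+1},\qquad \fs_{r+1}=\fz, \]
where each $\fl_j=\fs_1\oplus\dots\oplus\fs_j$ is $J$-stable and $J$ induces a bi-invariant structure on $\fl_j/\fl_{j-1}\cong\fs_j$.

Let $I$ be the direct sum of these induced structures. For the filtration by the $\fl_j$, the graded space of $\fa$ is $\fl^{1,0}$. So $\fa$ is the graph of a linear map $\varphi:\fl^{1,0}\to\fl^{0,1}$ with $\varphi(\fl_j^{1,0})\subset\fl_{j-1}^{0,1}$. As $\fa$ is a subalgebra, $\varphi$ is a homomorphism. Together with its conjugate it defines a real endomorphism of $\fl$ satisfying (iii).
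\end{proof}

\begin{rem}\label{regular}
Suppose that $J$ commutes with $\ad(\fh)$ for a Cartan subalgebra $\fh$. Then $\xi\in\fh$, so $\fq$ is stable under $\ad h$, and $J$ is standard by \eqref{flow}. The nilpotent map $\varphi$ commutes with $\ad(\fh)$, so it kills every root vector. Thus $\varphi(\fs)=0$ and $\varphi(\fz)\subset\fh$. Conversely, these two conditions imply regularity for any Cartan subalgebra $\fh$ of $\fl$. This recovers the description of the regular structures in \cite{snow}.

If $\fg$ is of inner type, then $\fl$ contains a Cartan subalgebra consisting of elliptic elements. A complex simple algebra has no such Cartan subalgebra, so $\fs=0$. By Remark \ref{rigid}, every complex structure on $\fg$ is then regular, as was known.
\end{rem}

\begin{rem}
The counting argument also applies to motion algebras. Let $\fu$ be any unimodular real Lie algebra with a complex structure whose subalgebra $\fa$ is unimodular. The determinant of $\Ad(g):\fa\to\fu^{\cc}/\bar\fa$ is invariant under $\bar A\times A$, hence a non-zero constant. So we get a matrix $D$ as above.

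Deleting the row and column just found and repeating, we see that $D$ is triangular. The bijection between rows and columns is then unique, so it commutes with conjugation. Conjugation fixes no row, hence no column, and the Levi factor of $\fu$ is a complex Lie algebra. In particular, no complex structure on $\fe(n)$ with $n\ge3$, on $\fe(4k+2,1)$ or on the Galilean algebra admits a left invariant holomorphic volume form.
\end{rem}

\subsection{Deformation classes}
Let $J$ be any complex structure on $\fg$, and let $(\fn,I,\varphi)$ be the triple of its limit. The \emph{type} of $J$ is
\[ (\fn,\ I|_{\fs},\ \varphi|_{\fs},\ o), \]
where $\fs=[\fl,\fl]$ and $o$ is the orientation defined by $I$ on the center $\fz$ of $\fl$.

\begin{teo}\label{components}
Two complex structures on a real reductive Lie algebra $\fg$ can be joined by a path of complex structures if and only if their types are conjugate under $\Int(\fg)$. There are finitely many types up to conjugacy.
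\end{teo}

\begin{proof}
By Theorem \ref{main}(iii) it suffices to consider standard structures and paths of standard structures.

Multiplying $\varphi|_{\fz}$ by $\tau\in[0,1]$ preserves the conditions of Theorem \ref{list}, so we can deform $\varphi|_\fz$ to zero. After that, $I|_{\fz}$ can be moved freely in the connected set of complex structures on $\fz$ with orientation $o$. As $\Int(\fg)$ is connected, structures of conjugate types can be joined.

Conversely, consider a path of standard structures. The Koszul elements are semisimple and have finitely many possible spectra, so they lie in finitely many closed orbits of $\Int(\fg)$. After conjugating by a path in $\Int(\fg)$, we may assume that $\xi$ is constant. Then $\fn$ and $\fl$ are constant, and so are the discrete data $I|_\fs$ and $o$.

The homomorphisms $\fs\to\fs$ form a real algebraic set. By Whitehead's lemma the orbits of $\Int(\fs)$, acting by composition on the left, are open in it. So they are its finitely many connected components.

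It remains to see that, for nilpotent $\varphi:\fs\to\fs$, the map $\Ad(a)\circ\varphi$ is conjugate to $\varphi$. Here $a$ lies in the simply connected group of $\fs$. Let $\Phi$ be the lift of $\varphi$ to this group, and let $g$ be the finite product $a\,\Phi(a)\,\Phi^2(a)\cdots$. Then $g\,\Phi(g)^{-1}=a$, and therefore
\[ \Ad(g)\circ\varphi\circ\Ad(g)^{-1}=\Ad(a)\circ\varphi . \]
Since $\Ad(g)$ preserves $\fn$, $I|_\fs$ and $o$, both assertions follow.
\end{proof}

With Remark \ref{regular} we obtain:

\begin{corol}
A complex structure on $\fg$ can be deformed to a regular one if and only if $\varphi|_{\fs}=0$ in its type.
\end{corol}

The condition always holds when $\fs$ has at most one simple ideal. In $\fso(p,q)$ the centralizer of an elliptic element is a product of algebras $\fu(a,b)$ and one factor $\fso(p',q')$. So $\fs$ is $0$ or $\fso(3,1)$, and every complex structure on $\fso(p,q)$ can be deformed to a regular one.

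On the other hand, in $\fsl(9,\rr)$ we may take $\fl\cong\fgl(2,\cc)\oplus\fgl(2,\cc)$, and let $\varphi$ map one simple ideal antilinearly onto the other and vanish on the remaining summands. The same can be done in $\fsl(4,\cc)$. These structures cannot be deformed to regular ones.

\subsection{Affine structures}
We end by showing how large the cones $F(J_0)$ can be. Realize $\fg=\fsl(n+1,\cc)$ as $\fgl(n+1,\cc)$ modulo scalars. Each element has a unique representative
\[ (M,v,w)=\begin{pmatrix} M& v\\ w&0\end{pmatrix},\qquad M\in\fgl(n,\cc),\quad v\in\cc^n,\quad w\in(\cc^n)^* . \]
Given a complex left symmetric algebra $\mathcal A=(\cc^n,\cdot\,)$, put
\[ \fg_+=\{(L_v,v,0):v\in\cc^n\},\qquad \fg_-=\{(M,0,w)\}. \]
These are complementary complex subalgebras, so \eqref{pm} defines a complex structure $J_{\mathcal A}$ on the real Lie algebra $\fg$.

\begin{teo}\label{wild}
The structures $J_{\mathcal A}$ with $\mathcal A$ complete all have the same limit, and this limit is regular. Two of them are conjugate under $\Int(\fg)$ if and only if the algebras are isomorphic.
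\end{teo}

\begin{proof}
Let $P$ be the projection onto $\fg_+$ along $\fg_-$, and put $\sigma(x)=\tr_{\cc}(P\ad x)$. For $x=(M,0,w)$ this is the trace of $\ad x$ on $\fg/\fg_-$, namely $\tr M$. For $x=(L_v,v,0)$ it is the trace on $\fg_+$, namely $\tr L_v-\tr R_v$. So, if $\mathcal A$ is complete, $\sigma(M,v,w)=\tr M$. Since $J_{\mathcal A}=i(2P-1)$, we get
\[ \tr_{\rr}\big(J_{\mathcal A}\ad (M,v,w)\big)=-4\operatorname{Im}\tr M . \]
Hence $\xi$ is a non-zero multiple of $(i\,\mathrm{Id},0,0)$ which does not depend on $\mathcal A$. Its centralizer is $\fl=\fgl(n,\cc)\subset\fg_-$, on which $J_{\mathcal A}=-i$. By Theorem \ref{main} the limit does not depend on $\mathcal A$. For the zero product $J_{\mathcal A}$ commutes with the diagonal Cartan subalgebra, so it is regular and equal to its limit.

An inner automorphism $g$ taking $J_{\mathcal A}$ to $J_{\mathcal A'}$ fixes $\xi$, so it lies in $GL(n,\cc)$. An element of $GL(n,\cc)$ is complex linear and preserves $\fg_-$. It takes $J_{\mathcal A}$ to $J_{\mathcal A'}$ exactly when $gL_vg^{-1}=L'_{gv}$ for all $v$, that is, when it is an isomorphism from $\mathcal A$ to $\mathcal A'$.
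\end{proof}

\begin{rem}
Write $\cc^n=U\oplus W$. Every symmetric bilinear map $U\times U\to W$ defines a nilpotent commutative associative algebra, which is a complete left symmetric algebra. Taking $\dim U$ close to $2n/3$, we obtain $\frac{2}{27}n^3-O(n^2)$ complex parameters of non-conjugate complex structures on $\fsl(n+1,\cc)$, all in one cone. The standard structures depend on only $O(n^2)$ parameters.
\end{rem}

\end{document}
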